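\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the classification of $h$--cobordisms\\
between 1--connected 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $h$--cobordism between closed 1--connected 4--manifolds is determined
rel.\ boundary by the isometry of intersection forms which it induces, and
all isometries occur. We give a short proof, in which the analysis of a
surgery obstruction is replaced by the choice of a null-bordism with least
third Betti number.
\end{abstract}

The purpose of this note is a short proof of the following theorem of
Kreck \cite{K3} and Lawson \cite{L}. An $h$--cobordism $W$ from $M_0$ to
$M_1$ is understood to be oriented, with $\partial W=-M_0\sqcup M_1$. We
write $\varphi_W\colon H_2(M_0)\cong H_2(W)\cong H_2(M_1)$ for the
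isomorphism given by the inclusions.

\begin{thm}
For closed oriented smooth 1--connected 4--manifolds $M_0$ and $M_1$, the
assignment $W\mapsto\varphi_W$ is a bijection from the smooth
$h$--cobordisms between them, up to diffeomorphism rel.\ boundary, to the
isometries between their intersection forms.

For topological $M_0$ and $M_1$ with equal Kirby--Siebenmann invariants,
it is likewise a bijection on topological $h$--cobordisms up to
homeomorphism rel.\ boundary. If the invariants differ, no $h$--cobordism
exists.
\end{thm}

A smooth $h$--cobordism of this kind need not be a product \cite{D}, and
the substance of the Theorem is injectivity. Surjectivity is classical.
It is quoted as known in \cite{K3}, and we take it from theorems of Wall
and Freedman. Lawson's route to injectivity depends on the study of
homotopy self equivalences by Quinn \cite{Q}, as corrected by Cochran and
Habegger \cite{CH}. Kreck glues two $h$--cobordisms together, chooses a
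null-bordism of the union, and applies modified surgery \cite{K2}. The
obstruction to turning the null-bordism into an $h$--cobordism lies in a
monoid, and he shows that it is elementary by constructing an isotropic
summand of half rank. Modified surgery is also the tool in the extension
to manifolds with boundary by Goh \cite{G}, and in the related work of
Orson and Powell \cite{OP}.

We keep Kreck's plan of filling in the union by a 6--dimensional
$h$--cobordism. This plan and, as far as I know, the preliminary surgery
on a circle used below go back to his work on mapping tori \cite{K1}. The
simplification is in how the filling is found. Suppose that a
1--connected 6--manifold is 2--connected relative to its \emph{whole}
boundary. Then surgery on \emph{any} basis element of $H_3$ preserves this
property and lowers the rank of $H_3$, and the process stops at the
manifold we need. So there is no obstruction to define or compute, and the
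intersection form on $H_3$ plays no role. Killing a primitive class is a
device of Kervaire and Milnor \cite{KM}, and the Claim below could also be
read off from the classification of 1--connected 5--manifolds by Smale
\cite{S2} and Barden \cite{B}. We do not use that classification. Besides
elementary algebraic topology and surgery below the middle dimension
\cite{M1}, injectivity needs only the following four facts, which underlie
Kreck's proof as well.

\begin{itemize}
\item[(A)] A closed oriented smooth 5--manifold with $w_2w_3=0$ is an
oriented boundary \cite{T}. A closed spin 5--manifold is a spin boundary
\cite{M2}.

\item[(B)] In a smooth 1--connected 6--manifold, each class in $H_3$ is
represented by the core of an $S^3\times D^3$ embedded in the interior.
(The class is spherical by Hurewicz's theorem, the sphere can be embedded
by Whitney's trick, and $\pi_2(SO(3))=0$; see \cite{M1}.)

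\item[(C)] The $h$--cobordism theorem in dimension 6, smooth \cite{S1} or
topological \cite[Essay III]{KS}. Let $Z$ be a compact 1--connected
6--manifold with $\partial Z=W\cup(\partial W\times I)\cup W'$, such that
$W\to Z$ and $W'\to Z$ are homotopy equivalences. Then $Z\cong W\times I$
rel.\ $W\cup(\partial W\times I)$. In particular $W\cong W'$ rel.\
boundary.

\item[(D)] A topological 5--manifold without boundary is smoothable if its
Kirby--Siebenmann class in $H^4(-;\Z/2)$ is zero \cite[Essay IV]{KS}.
\end{itemize}

\begin{proof}
The fundamental classes of $M_0$ and $M_1$ agree in $H_4(W)$. So
$\varphi_W$ comes from a homotopy equivalence of degree one and is an
isometry. It depends only on the class of $W$ rel.\ boundary. The last
sentence of the Theorem holds because the Kirby--Siebenmann invariant is a
bordism invariant.

We first recall why a given isometry $\varphi$ is realized. For
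topological manifolds with equal Kirby--Siebenmann invariants, $\varphi$
is induced by an orientation preserving homeomorphism
\cite[Theorem 10.1]{FQ}, and we take its mapping cylinder. In the smooth
case we use Wall's regluing argument (compare \cite[Chapter X]{Ki}). Put
$P_i=M_i\,\#\,n(S^2\times S^2)$. For large $n$ the oriented manifolds
$P_0$ and $P_1$ are diffeomorphic \cite[Theorems 2 and 3]{W2}, and for
$n\ge2$ every automorphism of the form of $P_1$ is induced by a
diffeomorphism \cite[Theorem 2]{W1}. Write
$H_2(P_i)=H_2(M_i)\oplus A\oplus B$, where $A$ is spanned by the spheres
$S^2\times *$ and $B$ by the spheres $*\times S^2$. Then some
diffeomorphism $g\colon P_0\to P_1$ induces $\varphi$ on the first summand
and interchanges $A$ and $B$. The boundary connected sum $V_i$ of
$M_i\times I$ with $n$ copies of $S^2\times D^3$ is a bordism from $M_i$
to $P_i$ with $H_2(V_i)=H_2(P_i)/B$. So $W=V_0\cup_g-V_1$ is 1--connected,
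$H_2(W)=H_2(P_1)/(A\oplus B)=H_2(M_1)$, and the inclusions of $M_0$ and
$M_1$ induce $\varphi$ and the identity. The groups $H_j(W,M_i)$ vanish
for $j\le2$, hence by duality for all $j$. Thus $W$ is an $h$--cobordism
with $\varphi_W=\varphi$.

We turn to injectivity, in both categories at once. Suppose that
$\varphi_W=\varphi_{W'}=\varphi$, and form the closed oriented 5--manifold
\[
X=W\cup(\partial W\times I)\cup -W'.
\]
In the Mayer--Vietoris sequence
\[
H_2(M_0)\oplus H_2(M_1)\to H_2(W)\oplus H_2(W')\to H_2(X)\to0
\]
identify both middle summands with $H_2(M_1)$. The first map becomes
$(x,y)\mapsto(\varphi x+y,\varphi x+y)$, whose image is the diagonal.
Hence $H_2(W)\to H_2(X)$ and $H_2(W')\to H_2(X)$ are isomorphisms, and
$H_2(X)$ is free.

By van Kampen's theorem $\pi_1(X)=\Z$, generated by a simple closed curve
which runs once through $W$ and back through $W'$. Represent this
generator by an embedded $S^1\times D^4$. (In the topological case, first
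smooth a neighbourhood of the curve. This is possible by (D), since a
small neighbourhood deforms within $X$ into the curve.) Let $N$ be the
result of surgery on it and $T$ the trace, so that
\[
X\cup e^2\simeq T\simeq N\cup e^4 .
\]
The 2--cell is attached along a generator of $\pi_1(X)=H_1(X)=\Z$.
Therefore $T$ and $N$ are 1--connected, and the inclusions give
$H_2(X)\cong H_2(T)\cong H_2(N)$. Since
$H^4(N;\Z/2)\cong H_1(N;\Z/2)=0$, by (D) we may regard $N$ as smooth in
the topological case too.

\begin{claim}
A closed smooth 1--connected 5--manifold $N$ with $H_2(N)$ free bounds a
compact smooth 1--connected manifold $Y$ such that $H_3(Y)=0$ and
$H_2(N)\to H_2(Y)$ is an isomorphism.
\end{claim}

Call a compact smooth $Y$ with $\partial Y=N$ \emph{good} if it is
1--connected and $H_2(N)\to H_2(Y)$ is onto. The latter condition says
that $H_2(Y,N)=0$.

Good manifolds exist. As $H^3(N)$ is torsion free, $w_2(N)$ has an
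integral lift, and so $w_3(N)=Sq^1w_2(N)=0$. By (A) and surgery on
circles, $N$ bounds a 1--connected $Y$, which we take to be spin if $N$ is
spin. The homomorphism $w_2(Y)\colon H_2(Y)\to\Z/2$ is then either zero,
or non-zero already on the image of $H_2(N)$. In both cases $H_2(N)$ maps
onto $H_2(Y)/\ker w_2$. Represent generators of $\ker w_2$ by disjoint
embedded 2--spheres. Their normal bundles are trivial, as $w_2$ vanishes
on them. Surgery on these spheres keeps $Y$ 1--connected and replaces
$H_2(Y)$ by $H_2(Y)/\ker w_2$, so the result is good.

For a good $Y$ the group $H_3(Y)\cong H^3(Y,N)$ is free, because
$H_2(Y,N)=0$. Choose a good $Y$ for which its rank is least. Suppose that
the rank is positive, and let $a$ be a member of a basis. Represent $a$ by
$S^3\times D^3$ as in (B), and put
\[
C=Y\setminus(S^3\times\operatorname{int}D^3),\qquad
Y'=C\cup(D^4\times S^2).
\]
One obtains $Y$ from $C$ by attaching a 3--cell and a 6--cell. One obtains
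$Y'$ from $C$ by attaching a 4--cell along $S^3\times *$, and a 6--cell.
In particular $C$ and $Y'$ are 1--connected. Consider the exact sequence
\[
H_3(Y,N)\to H_3(Y,C)\to H_2(C,N)\to H_2(Y,N)=0 .
\]
Here $H_3(Y,C)=\Z$, and the first map is the intersection number with $a$.
Under the duality $H_3(Y,N)\cong H^3(Y)$ it is evaluation on the basis
element $a$, so it is onto. Hence $H_2(Y',N)\cong H_2(C,N)=0$, and $Y'$ is
good. On the other hand $H_3(C)$ injects into $H_3(Y)$, as $H_4(Y,C)=0$.
So
\[
H_3(Y')=H_3(C)/\langle[S^3\times *]\rangle\ \subset\
H_3(Y)/\langle a\rangle ,
\]
which contradicts the choice of $Y$.

Thus $H_3(Y)=0$, and consequently $H_3(Y,N)\cong H^3(Y)$ is finite. Its
image in the free group $H_2(N)$ is therefore zero. This image is the
kernel of $H_2(N)\to H_2(Y)$, and the Claim is proved.

Finally put $Z=T\cup_NY$, a compact 6--manifold with boundary $X$. Since
$Z\simeq Y\cup e^4$, it is 1--connected, $H_3(Z)=0$, and the inclusions
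give $H_2(N)\cong H_2(Y)\cong H_2(Z)$. It follows that the inclusions of
$T$, of $X$, and hence of $W$ and $W'$ into $Z$ are isomorphisms on $H_2$.
So $H_j(Z,W)=H_j(Z,W')=0$ for $j\le3$. By the duality
$H_j(Z,W)\cong H^{6-j}(Z,W')$, and the same with $W$ and $W'$ exchanged,
these groups vanish for all $j$. By Whitehead's theorem $W\to Z$ and
$W'\to Z$ are homotopy equivalences, and (C) gives $W\cong W'$ rel.\
boundary.
\end{proof}

We close with two remarks. First, let $f$ and $f'$ be orientation
preserving diffeomorphisms (or homeomorphisms) of a closed 1--connected
4--manifold which induce the same map on $H_2$. Their mapping cylinders
are then isomorphic rel.\ boundary, which means that $f$ and $f'$ are
pseudo-isotopic. So this theorem of Kreck \cite{K1} and Quinn \cite{Q}
also needs no more than (A)--(D).

Second, the proof of injectivity used little about $\partial W$. Let $W$
and $W'$ be any compact 1--connected 5--manifolds with the same non-empty
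connected boundary, and let $X$ be their union. Suppose that
$H_2(W)\to H_2(X)\leftarrow H_2(W')$ are isomorphisms of free groups. Now
$X$ is already 1--connected, and the argument above, with $N=X$ and $Z=Y$,
shows that $W\cong W'$ rel.\ boundary. This gives a homological uniqueness
criterion for $h$--cobordisms between 1--connected 4--manifolds with
boundary, the setting of \cite{G}.

\end{document}
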